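# Rigidity of Nöbeling manifolds of arbitrary weight over an arbitrary base

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagórko proved that a homeomorphism between $Z$-sets of separable $n$-dimensional Nöbeling manifolds extends to a homeomorphism if and only if it extends to an $n$-homotopy equivalence. We prove this for every infinite weight. We also prove a fibrewise version over any completely metrizable base, with linear control by an absolute constant. This settles the rigidity conjecture of Bell and Nagórko, characterizes the non-separable Nöbeling spaces, and shows that the strongly universal $n$-soft map onto a given base is unique. The proof does not use the separable case.

## 1. Introduction

### Previous results

An *abstract Nöbeling manifold of dimension $n$ and weight $\kappa$* is a completely metrizable $n$-dimensional $ANE(n)$-space of weight $\kappa$ that is *strongly universal*: every map into it from a completely metrizable space of dimension $\le n$ and weight $\le\kappa$ is approximable by closed embeddings. Approximation is always with respect to open covers of the target.

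For $\kappa=\omega$, Nagórko [N] proved the extension theorem quoted in the abstract, and deduced the characterization and rigidity of Nöbeling manifolds. Ageev [A1] and Levin [L] independently characterized the Nöbeling space. Chigogidze and Nagórko [CN] then proved, again for $\kappa=\omega$, that sufficiently fine $n$-homotopy equivalences are close to homeomorphisms.

For uncountable $\kappa$, examples were constructed by Chigogidze and Valov [CV1, CV2] and by Bell and Nagórko [BN]. The latter conjectured that *two abstract Nöbeling manifolds of dimension $n$ and weight $\kappa$ are homeomorphic if and only if they are $n$-homotopy equivalent*. This is the finite-dimensional counterpart of Toruńczyk's theory of Hilbert manifolds of arbitrary weight [T].

Among maps, the role of the Nöbeling space is played by the strongly universal $n$-soft maps. Examples are Chigogidze's resolution (see [ACR]) and Ageev's orthogonal projections [A2]. I know of no uniqueness theorem for them when $n\geq1$, even in the separable case. For Hilbert cube fibres, a fibrewise theory is due to Toruńczyk and West [TW].

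### Definitions

Fix $n\ge1$ and an infinite cardinal $\kappa$. A *space* is a completely metrizable space of weight $\le\kappa$. Put $I=[0,1]$ and $\ell=\ell_2(\kappa)$. Inequalities between maps are pointwise.

Fix a space $B$. A space *over $B$* is a space with a map to $B$. **Maps and homotopies between spaces over $B$ are required to commute with the maps to $B$.** If $X$ is over $B$ and $K$ is any space, then $X\times K$ is over $B$ through $X$.

A *test space* is a space over $B$ of dimension $\le n$. It is *low* if its dimension is $\le n-1$. A *test pair* $(Z,A)$ is a test space with a closed subset.

- A space $X$ over $B$ is an *extensor* if, for every test pair, every map $A\to X$ extends over a neighbourhood of $A$.
- A map $f:X\to Y$ is *soft* if, for every test pair and all maps $a:A\to X$, $z:Z\to Y$ with $fa=z|A$, there is an extension $\tilde a:Z\to X$ with $f\tilde a=z$. It is *$(d,\delta)$-soft* if we only require $d(f\tilde a,z)<\delta$.
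- A *Nöbeling manifold over $B$* is a test space that is an extensor and into which every map from a test space is approximable by closed embeddings.
- A closed set $C\subset X$ is a *$Z$-set* if $\mathrm{id}_X$ is approximable by maps whose images miss $C$. It is a *strong $Z$-set* (cf. [BBMW]) if the closures of the images can be made to miss $C$.

When $B$ is a point, the non-empty Nöbeling manifolds over $B$ are the abstract Nöbeling manifolds of weight $\kappa$, and all their $Z$-sets are strong (Lemma 7.1).

Let $\rho$ be a continuous pseudometric on $Y$. A homotopy in $Y$ has *size* $<\varepsilon$ if each track has $\rho$-diameter $<\varepsilon$. A map $f:X\to Y$ is a *$(\rho,\varepsilon)$-equivalence* if it has an *inverse* $g:Y\to X$ such that, for every low $S$:

1. each $u:S\to Y$ is homotopic to $fgu$ by a homotopy of size $<\varepsilon$;
2. each $u:S\to X$ is homotopic to $gfu$ by a homotopy whose image under $f$ has size $<\varepsilon$.

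For $\rho=0$ this is a fibrewise $n$-homotopy equivalence.

### New results

**Main Theorem.** *Let $X,Y$ be Nöbeling manifolds over $B$, and let $f:X\to Y$ be a $(\rho,\varepsilon)$-equivalence. Suppose that $f$ maps a strong $Z$-set $C\subset X$, possibly empty, homeomorphically onto a strong $Z$-set of $Y$. Then there is a homeomorphism $h:X\to Y$ over $B$ with*
$$h|C=f|C,\qquad \rho(h,f)<30\varepsilon .$$

Nagórko's main theorem is the case $\kappa=\omega$, $B$ a point, $\rho=0$. The space $\nu^n_\kappa$ in the next statement is the Chigogidze–Valov space recalled in §2.

**Corollary A.** *Let $B$ be a point.*

1. *A homeomorphism between $Z$-sets of abstract Nöbeling manifolds of dimension $n$ and weight $\kappa$ extends to a homeomorphism if and only if it extends to an $n$-homotopy equivalence. In particular, the Bell–Nagórko conjecture holds, and $\nu^n_\kappa$ is the only $(n-1)$-connected such manifold.*
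2. *For a non-empty space $X$, the following are equivalent: $X$ is such a manifold; $X$ is homeomorphic to an open subset of $\nu^n_\kappa$; $X$ is locally homeomorphic to open subsets of $\nu^n_\kappa$.*

**Corollary B.** *For every $B$ there is, up to homeomorphism over $B$, exactly one Nöbeling manifold over $B$ whose map to $B$ is soft. In particular, any two $n$-soft, fibrewise strongly $n$-universal maps from $n$-dimensional Polish spaces onto the same Polish base are fibrewise homeomorphic.*

**Corollary C.** *For Nöbeling manifolds over any $B$ and of any weight:*

1. *a map is approximable by homeomorphisms if and only if it is $(d,\delta)$-soft for all compatible metrics $d$ and all $\delta>0$;*
2. *for every open cover $\mathcal U$ there is an open cover $\mathcal V$ such that every homeomorphism between strong $Z$-sets that is $\mathcal V$-close to the inclusion extends to a homeomorphism $\mathcal U$-close to the identity.*

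### Method

We move an equivalence, by a controlled amount, to a map that is soft up to an arbitrarily small error. A back-and-forth argument then gives a homeomorphism. To obtain the almost soft map, we show that $X$ maps almost softly to any extensor that collapses onto it (§3). We then build such an extensor that maps almost softly to $Y$ (§§4–5).

Improving the scale of controlled connectivity is a familiar strategy for $UV^k$-maps; see [BFM]. The telescope in §5 adapts the infinite repetition trick used in Hilbert manifold theory [F] and in Levin's resolution theorem [L]. Lemma 2.2 is a version of Michael's remetrization [M].

## 2. Preliminaries

We use one result about universal spaces ([CV2, Theorem 1] with $K=S^n$; see also [CV1]).

**Theorem (Chigogidze–Valov).** *There are a space $\nu^n_\kappa$ and a soft map $\nu^n_\kappa\to\ell$ that make $\nu^n_\kappa$ a Nöbeling manifold over $\ell$.*

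Every space $P$ embeds as a closed subset of $\ell$. By restriction, $P$ has a *resolution*: a soft map $W\to P$ with $\dim W\le n$.

We freely use Dugundji's extension theorem and Hausdorff's theorem on extending metrics from closed sets. We also use that every open cover is refined by the unit balls of some compatible metric. From dimension theory [E] we need three facts:

- closed subsets of a test space have arbitrarily small closed neighbourhoods with low frontier;
- every open cover of a test space is refined by a closed cover consisting of $n+1$ discrete families;
- if $S$ is low, then $S\times I$ is a test space.

### Extensors

Open subsets and topological sums of extensors are extensors. So are their products with closed convex subsets of Banach spaces.

**Lemma 2.1.** *Let an extensor $Y$ be a subspace of a space $E$ over $B$. For every family $\mathcal U$ of open subsets of $E$ covering $Y$, there is another such family $\mathcal V$, refining $\mathcal U$, with the following property. If $(Z,A)$ is a test pair, $g:Z\to\bigcup\mathcal V$ is a map, and $a:A\to Y$ is $\mathcal V$-close to $g|A$, then $a$ extends to a map $Z\to Y$ that is $\mathcal U$-close to $g$.*

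*Proof.* Write $V\lhd U$ if $V\subset U$ and the following holds: whenever $(Z,A)$ is a test pair whose image in $B$ lies in that of $V$, every map $A\to V\cap Y$ extends to a map $Z\to U\cap Y$.

Every $y\in U\cap Y$, with $U$ open, has a neighbourhood $V\lhd U$. Otherwise take counterexamples $(Z_k,A_k,a_k)$ for a decreasing neighbourhood base at $y$. Form the test space $\{*\}\cup\bigsqcup Z_k$, in which the $Z_k$ converge to $*$, and $*$ lies over the same point of $B$ as $y$. The map given by the $a_k$ and by $*\mapsto y$ extends over a neighbourhood. For large $k$ the extension sends $Z_k$ into $U$, a contradiction.

Starting from $\mathcal V_{n+1}=\mathcal U$, choose open families $\mathcal V_n,\dots,\mathcal V_0=\mathcal V$ covering $Y$ such that each $V\in\mathcal V_i$ satisfies $\operatorname{st}(V,\mathcal V_i)\lhd V'$ for some $V'\in\mathcal V_{i+1}$. Cover $Z$ by discrete closed families $\mathcal D_0,\dots,\mathcal D_n$ whose members are sent by $g$ into members of $\mathcal V$.

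Suppose $a$ has been extended over the families $\mathcal D_j$, $j<i$, and is $\mathcal V_i$-close to $g$. For $D\in\mathcal D_i$ choose $V\in\mathcal V_i$ containing $g(D)$. The values already defined on $D$ lie in $\operatorname{st}(V,\mathcal V_i)$, so they extend over $D$ into $V'\cap Y$. This completes the induction. ∎

**Lemma 2.2.** *Every continuous pseudometric on an extensor $Y$ is dominated by a complete compatible metric $d$ with the following property. For each $\varepsilon>0$ there is $\delta\in(0,\varepsilon]$ such that, for every test pair and all $g:Z\to Y$, $a:A\to Y$ with $d(a,g|A)<\delta$, the map $a$ extends to $\tilde a:Z\to Y$ with $d(\tilde a,g)<\varepsilon$.*

We call such a metric *good*, and call $\delta$ a *modulus for* $\varepsilon$.

*Proof.* Let $d_0$ be a complete compatible metric dominating the pseudometric. By Lemma 2.1, choose compatible metrics $d_{k+1}\ge d_k$ such that $d_{k+1}(a,g|A)<1$ guarantees an extension with $d_k(\tilde a,g)<2^{-k}$. Put $d=d_0+\sum_{k\ge1}2^{-k}\min(1,d_k)$. Then $2^{-k-1}$ is a modulus for $3\cdot2^{-k}$. ∎

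Applying this to $(S\times I,S\times\{0,1\})$ gives:

**(H)** *If $\delta$ is a modulus for $\varepsilon$, then $\delta$-close maps of a low space are joined by a homotopy that stays within $\varepsilon$ of the first map.*

**Lemma 2.3.** *If $T=T_1\cup T_2$, and $T_1$, $T_2$, $T_0=T_1\cap T_2$ are closed extensors, then $T$ is an extensor.*

*Proof.* The classical argument works over $B$. Given $a:A\to T$, put $A_i=a^{-1}(T_i)$. Write $Z=Z_1\cup Z_2$ with $Z_i$ closed and $Z_i\cap A=A_i$, and put $Z_0=Z_1\cap Z_2$. Extend $a|A_0$ into $T_0$ over a closed neighbourhood $N_0$ in $Z_0$. For $i=1,2$, extend from $A_i\cup N_0$ into $T_i$ over a neighbourhood $N_i$ in $Z_i$. These maps fit together on $Z\setminus\bigcup_{i=0}^2(Z_i\setminus N_i)$, a neighbourhood of $A$. ∎

**Lemma 2.4.** *Let $p:P\to Q$ be a map of extensors. Suppose it has a section $\sigma$ and a homotopy from $\mathrm{id}_P$ to $\sigma p$ along which $p$ is constant. Let $d$ be good on $Q$ and let $\delta$ be a modulus for $\varepsilon$. For a test pair and maps $a:A\to P$, $z:Z\to Q$ with $d(pa,z|A)<\delta$, there is an extension $\tilde a$ with $d(p\tilde a,z)<\varepsilon$.*

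*Proof.* Extend $a$ over a closed neighbourhood $A'$ of $A$, keeping $d(pa,z)<\delta$. Using the homotopy and a Urysohn function, arrange that $a=\sigma pa$ on $\operatorname{Fr}A'$. Extend $pa|\operatorname{Fr}A'$ over $Z\setminus\operatorname{Int}A'$ within $\varepsilon$ of $z$, and compose with $\sigma$. ∎

### Embeddings and strong $Z$-sets

In the next two lemmas $X$ is a Nöbeling manifold over $B$ and $d$ is any compatible metric on it.

**Lemma 2.5.** *Let $Z$ be a test space, $t:Z\to(0,1]$ a continuous function and $g:Z\to X$ a map. There is $g'$ with $d(g',g)\le t$ that is a closed embedding on every $Z_k=\{t\ge1/k\}$.*

*Proof.* Fix a complete metric $D$ on $Z$ and a good metric $d_0\ge d$, and put $g_0=g$. By universality and Lemma 2.2, choose $g_k$ that is a closed embedding on $Z_k$, equals $g_{k-1}$ on $\{t\le1/(k+1)\}$, and satisfies $d_{k-1}(g_k,g_{k-1})<4^{-k}$. Then choose a good $d_k\ge d_{k-1}$ with $d_k(g_kz,g_kz')\ge D(z,z')$ on $Z_k$.

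The limit $g'$ satisfies $d_k(g',g_k)\le4^{-k}/3$. Hence
$$d_k(g'z,g'z')\ge D(z,z')-4^{-k}\qquad(z,z'\in Z_m,\ k\ge m).$$
So $g'|Z_m$ is injective, and a sequence in $Z_m$ whose image converges is Cauchy. Thus $g'|Z_m$ is a closed embedding.

If $1/(m+1)<t(z)\le1/m$, then $g_{m-1}z=gz$. Therefore $d(g'z,gz)\le4^{1-m}/3\le t(z)$. ∎

**Lemma 2.6.**

(a) *Every map from a test space $W$ to $X$ is approximable by closed embeddings onto strong $Z$-sets that miss a prescribed strong $Z$-set.*

(b) *Let $W\subset X$ be a strong $Z$-set, $O$ an open neighbourhood of $W$, and $\eta>0$. There is $q:X\to X$, equal to the identity off $O$, with $d(q,\mathrm{id})<\eta$ and $\overline{q(X)}\cap W=\emptyset$.*

*Proof.* (a) First move the map so that the closure of its image misses the prescribed set. Sufficiently close approximations retain this property.

Let $(\xi,t):V\to X\times(0,1]$ be a resolution, and put $t=1$ on $W$. Apply Lemma 2.5 on $W\sqcup V$ to the given map and $\xi$, obtaining $g'$. As $d$ is arbitrary, it remains to show that $g'(W)$ is a strong $Z$-set.

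Given an open cover of $X$, choose a 1-Lipschitz function $\epsilon:X\to(0,1]$ such that the balls $B(x,\epsilon(x))$ refine it. Lift $x\mapsto(x,\epsilon(x)/2)$ to $\sigma:X\to V$, and put $q=g'\sigma$. Then $d(qx,x)\le\epsilon(x)/2$, so $\epsilon(x)\ge\frac23\epsilon(qx)$. If a sequence $qx_i$ converges, the points $\sigma x_i$ therefore lie in one set $\{v\in V:t(v)\ge1/k\}$. The image of this set under $g'$ is closed and misses $g'(W)$. Thus $\overline{q(X)}$ misses $g'(W)$.

(b) Choose $\chi:X\to I$ equal to $0$ on $W$ and to $1$ off $O$. We may assume that $d$ is good and $d(x,x')\ge|\chi x-\chi x'|$. Take $q_0$ very close to the identity with $\overline{q_0(X)}\cap W=\emptyset$. Extend $q_0$ on $\{\chi\le1/2\}$, together with the identity on $\{\chi=1\}$, to a map $q$ with $d(q,\mathrm{id})<\min(\eta,1/4)$. On $\{\chi\ge1/2\}$ we have $\chi q\ge1/4$, so $q$ is as required. ∎

## 3. Expanding a Nöbeling manifold

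The first lemma says that nested neighbourhoods of a strong $Z$-set $W$ behave, for lifting problems, like a collar $W\times[0,\infty]$.

**Lemma 3.1.** *Let $X$ be a Nöbeling manifold over $B$ with a good metric $d$, and let $\varepsilon>0$. There is $\eta\in(0,\varepsilon]$ with the following property.*

*Let $W\subset X$ be a strong $Z$-set with an open neighbourhood $O$. Let $r:X\to W$ be a retraction with $d(r,\mathrm{id})<\eta$, and let $D$ be a continuous pseudometric on $W$. Then there is a continuous $\lambda:X\to[0,\infty]$, vanishing off $O$, such that the following holds. Given a test pair, a map $a:A\to X$, and extensions $w:Z\to W$ of $ra$ and $l:Z\to[0,\infty]$ of $\lambda a$, there is an extension $\tilde a:Z\to X$ of $a$ with*
$$d(\tilde a,w)<\varepsilon,\qquad l-3\le\lambda\tilde a\le l+3,\qquad D(r\tilde a,w)<1\ \text{ on }\{l\ge1\}.$$

*Proof.* We choose good metrics $d_i$, numbers $\varepsilon_i,\varepsilon_i',\eta_i$, open neighbourhoods $O_i$ of $W$, and maps $q_i$. At every stage, with respect to $d_i$:

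- $\varepsilon'_i$ is a modulus for $\varepsilon_i/2$, and $\eta_i$ is a modulus for $\varepsilon_i'/2$;
- $q_i$ is given by Lemma 2.6(b) for $O_i$ and $\eta_i$.

Start with $d_0=d$, $\varepsilon_0=\varepsilon$ and $O_0=O$. Put $\eta=\eta_0$, which depends only on $d$ and $\varepsilon$.

For $i\ge1$ put $\varepsilon_i=\eta_{i-1}$. Choose $d_i\ge d_{i-1}$ so large that
$$w\in W,\quad d_i(x,w)<\varepsilon_i\quad\Longrightarrow\quad x\in O_{i-1}\ \text{ and }\ D(rx,w)<1.\tag{1}$$
Then choose $O_i$ such that $\overline{O_i}\subset O_{i-1}\setminus\overline{q_{i-1}(X)}$ and $d_i(r,\mathrm{id})<\eta_i$ on $\overline{O_i}$.

We have $\varepsilon_i\to0$ and $\bigcap O_i=W$. Choose $\lambda$ with $\{\lambda>i\}=O_i$ and $\{\lambda\ge i+1\}=\overline{O_{i+1}}$ for all $i\geq0$. Then
$$q_i=\mathrm{id}\ \text{ on }\{\lambda\le i\},\qquad \lambda q_i\le i+1,\qquad d_i(r,\mathrm{id})<\eta_i\ \text{ on }\{\lambda\ge i\}.$$

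Now let $a,w,l$ be given. On the level $\{l=i\}$, extend $a$ within $d_i$-distance $\varepsilon_i'/2$ of $w$, and compose with $q_i$. The result $b_i$ still extends $a$, and satisfies $d_i(b_i,w)<\varepsilon_i'$ and $\lambda b_i\le i+1$.

On the slab $\{i\le l\le i+1\}$, the maps $a,b_i,b_{i+1}$ form a partial map within $d_i$-distance $\varepsilon_i'$ of $w$, with values in $\{\lambda\le i+2\}$. Extend it within $\varepsilon_i/2$ of $w$, and compose with $q_{i+2}$, which fixes the prescribed values. This defines $\tilde a$ on the slab, with $d_i(\tilde a,w)<\varepsilon_i$ and $\lambda\tilde a\le i+3$. For $i\ge1$, (1) gives $\lambda\tilde a>i-1$ and $D(r\tilde a,w)<1$.

On $\{l=\infty\}$ put $\tilde a=w$. This agrees with $a$, since $\lambda^{-1}(\infty)=W$. Continuity follows from $\varepsilon_i\to0$. ∎

A *collapse* of $T$ onto a closed subspace $X$ is a homotopy $c_t:T\to T$, $t\in I$, such that
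$$c_0=\mathrm{id},\qquad c_1(T)=X,\qquad c_sc_t=c_{\max(s,t)}.$$
Then $c_t|X=\mathrm{id}$, and the retraction $\pi=c_1$ satisfies $\pi c_t=\pi$. The concatenation of a collapse of $T$ onto $T'$ and a collapse of $T'$ onto $X$ is a collapse.

**Proposition 3.2.** *Let an extensor $T$ collapse onto a Nöbeling manifold $X$ over $B$, and let $C\subset X$ be a strong $Z$-set. For every compatible metric $d$ on $T$ and every $\delta>0$, there is a $(d,\delta)$-soft map $F:X\to T$ with $F|C=\mathrm{id}$ and $d(\pi F,\mathrm{id})<\delta$.*

*Proof.* We may assume that $d$ is good, and it suffices to obtain $(d,6\delta)$-softness.

By compactness of $I$ and a partition of unity, there is a continuous $\omega:T\to(0,1]$ such that $d(c_su,c_tu)<\delta$ whenever $|s-t|\le4\omega(u)$. Define
$$\Phi:T\times[0,\infty]\to T,\qquad \Phi(u,l)=c_{\max(0,\,1-l\omega(u))}(u).$$

The map $\Phi$ satisfies the hypothesis of Lemma 2.4. Indeed, first lower $l$ to $\min(l,1/\omega(u))$. The coordinate $t=1-l\omega(u)$ identifies $\{l\le1/\omega\}$ with $T\times I$, and $\Phi$ with $(u,t)\mapsto c_tu$. Move $(u,t)$ through the points $(c_su,t)$ as $s$ rises from $0$ to $t$. Then move through the points $(c_tu,s)$ as $s$ falls from $t$ to $0$. The value of $\Phi$ stays constant, and we end on a section.

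Choose a good metric $d'\ge d|X$ on $X$, and take $\eta$ from Lemma 3.1 for $d'$ and $\delta$. Let $\eta'$ be a $d'$-modulus for $\eta/2$. Take a resolution $\psi:W\to T$. By Lemma 2.6(a), applied to $\pi\psi$, we may identify $W$ with a strong $Z$-set of $X$ that misses $C$ and satisfies $d'(\pi\psi w,w)<\eta'$ for $w\in W$.

By Lemma 2.4 for $\pi$, the map equal to $\psi$ on $W$ and to the inclusion on $C$ extends to $p:X\to T$ with $d'(\pi p,\mathrm{id})<\eta/2$. Since $\psi$ is soft, there is a retraction $r:X\to W$ with $\psi r=p$. It satisfies
$$d'(rx,x)\le d'(rx,\pi\psi rx)+d'(\pi px,x)<\eta .$$

Apply Lemma 3.1 with $O=X\setminus C$ and
$$D(w,w')=\delta^{-1}\max_{l\in[0,\infty]}d\big(\Phi(\psi w,l),\Phi(\psi w',l)\big).$$
Put $F(x)=\Phi(px,\lambda x)$. Then $F|C=\mathrm{id}$ and $\pi F=\pi p$.

Suppose $Fa=z|A$. Lemma 2.4 for $\Phi$, followed by softness of $\psi$, extends $(ra,\lambda a)$ to $(w,l)$ with $d(\Phi(\psi w,l),z)<\delta$. Take $\tilde a$ from Lemma 3.1. Where $l\ge1$, consecutive terms of
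$$F\tilde a,\quad \Phi(\psi w,\lambda\tilde a),\quad \Phi(\psi w,l),\quad z$$
are $\delta$-close. Where $l<1$ we have $\lambda\tilde a<4$, and consecutive terms of
$$F\tilde a,\quad \pi p\tilde a,\quad \tilde a,\quad w,\quad \pi\psi w,\quad \Phi(\psi w,l),\quad z$$
are $\delta$-close. Hence $d(F\tilde a,z)<6\delta$. ∎

## 4. Homotopies in the top dimension

In §§4–5, $X$ and $Y$ are Nöbeling manifolds over $B$, the map $f:X\to Y$ is a $(\rho,\varepsilon)$-equivalence, $C\subset X$ is a strong $Z$-set, and $d\ge\rho$ is a good metric on $Y$.

Take the product of the Kuratowski maps for $d$ and $\rho$, with the maximum norm. This identifies $Y$ with a closed subspace of $B\times H$, where $H$ is a Banach space of weight $\le\kappa$. The norm of $H$ induces $d$, and a seminorm dominated by it induces $\rho$. On $B\times H$ we write $|u-u'|$ and $\rho(u,u')$ for the two distances between $H$-coordinates. Sizes of homotopies refer to $\rho$.

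A *box* is the product of an open subset of $B$ and an open ball of $H$. Fix a closed embedding $\iota:X\to\ell$.

The definition of an equivalence supplies homotopies only on low spaces. We now modify $f$ to obtain homotopies on all test spaces, at the price of letting them run in a neighbourhood of $Y$.

**Lemma 4.1.** *There are maps $f':X\to Y$ and $g:Y\to X$ with $f'g=\mathrm{id}$, $f'|C=f|C$ and $\rho(f',f)<4\varepsilon$, having the following property. Every map of a low space into $X$ is homotopic to a map into $g(Y)$ by a homotopy whose image under $f'$ has size $<10\varepsilon$.*

*Proof.* Approximate an inverse of $f$ by a closed embedding $g$ whose image misses $C$. By (H), for a good metric dominating $\rho(f\cdot,f\cdot)$, we may assume that $g$ is an inverse of $f$ with $2\varepsilon$ in place of $\varepsilon$.

Extend $g^{-1}$ to $b:N\to Y$, where $N$ is a closed neighbourhood of $g(Y)$ missing $C$. On $g(Y)$ we have $fgb=f$. By (H), after shrinking $N$, the maps $fgb$ and $f|N$ are homotopic with size $<\varepsilon$ on every low closed subset of $N$. So $b$ and $f|N$ are homotopic there with size $<3\varepsilon$. In particular $\rho(b,f)<3\varepsilon$ on $N$.

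Choose a closed neighbourhood $N_1\subset\operatorname{Int}N$ of $g(Y)$ with low frontier $S$. Extend such a homotopy on $S$ to a homotopy $h:N\times I\to B\times H$ from $b$ to $f|N$. Take $\mathcal V$ from Lemma 2.1 for the open sets of $\rho$-diameter $<\varepsilon$. Choose an open neighbourhood $O$ of $S$, with $\overline O\subset\operatorname{Int}N$, on which $h$ has size $<3\varepsilon$ and takes values in $\bigcup\mathcal V$.

Let $\mu:X\to I$ be $0$ on $N_1$ and $1$ off the open set $N_1\cup O$. Put $\beta(x)=h(x,\mu x)$ on $N$, and $\beta=f$ elsewhere. Then $\rho(\beta,f)<3\varepsilon$. Lemma 2.1 gives $f':X\to Y$, equal to $\beta$ on $\beta^{-1}(Y)$, with $\rho(f',\beta)<\varepsilon$.

Finally, the homotopy from $u$ to $gfu$ has size $<2\varepsilon$ under $f$, hence size $<10\varepsilon$ under $f'$. ∎

**Lemma 4.2.** *Let $U$ be an open neighbourhood of $Y$ in $B\times H$. Let $(Z,A)$ be a test pair, and let $a:A\to X$ and $z:Z\to Y$ satisfy $f'a=z|A$. There are an extension $\alpha:Z\to X$ of $a$ and a homotopy in $U$ from $f'\alpha$ to $z$ that is stationary on $A$ and has size $<12\varepsilon$.*

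*Proof.* Let $\mathcal U$ consist of the boxes in $U$ of $\rho$-diameter $<\varepsilon$. Two $\mathcal U$-close maps are joined in $U$ by a linear homotopy of size $<\varepsilon$.

Embed $X$ in $E=B\times H\times\ell$ by $x\mapsto(f'x,\ \iota x-\iota gf'x)$. Identify $B\times H$ with $B\times H\times\{0\}$. Then $g$ is the inclusion, and $f'$ is the restriction of the projection $\operatorname{pr}:E\to B\times H$.

Extend $a$ over a closed neighbourhood $A_1$ of $A$. If $A_1$ is small enough, Lemma 2.1 extends $f'a$ to a map $z':Z\to Y$ that is $\mathcal U$-close to $z$. Choose a closed neighbourhood $A_2\subset\operatorname{Int}A_1$ of $A$ with low frontier $S$.

Lemma 4.1 gives a homotopy in $X$ from $a|S$ to a map into $Y$. Extend it to $h:A_1\times I\to E$ with $h_0=a$ and $h_1(A_1)\subset B\times H$. Take $\mathcal V$ from Lemma 2.1 for $X\subset E$ and $\operatorname{pr}^{-1}\mathcal U$. Choose an open neighbourhood $O$ of $S$, with $\overline O\subset\operatorname{Int}A_1$, such that on $O\times I$:

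- both $h$ and $\operatorname{pr}h$ take values in $\bigcup\mathcal V$;
- $\operatorname{pr}h$ takes values in $U$ and has size $<10\varepsilon$.

Let $\mu:Z\to[0,2]$ be $0$ on $A_2$ and $2$ off $A_2\cup O$. Define
$$\beta(x)=\begin{cases}h(x,\mu x),&\mu x\le1,\\ \operatorname{pr}h(x,2-\mu x),&x\in A_1,\ \mu x\ge1,\\ z'(x),&x\notin A_1.\end{cases}$$
This is continuous, because $h_1=\operatorname{pr}h_1$ and $\operatorname{pr}h_0=z'$ on $A_1$. It takes values in $\bigcup\mathcal V$ and extends $a|A$. Lemma 2.1 gives an extension $\alpha:Z\to X$ of $a|A$ with $f'\alpha$ $\mathcal U$-close to $\operatorname{pr}\beta$.

Put $m=\min(\mu,2-\mu)$, which vanishes on $A$ and off $O$. On $A_1$ we have $\operatorname{pr}\beta(x)=\operatorname{pr}h(x,mx)$. Shrinking $m$ to zero gives a homotopy in $U$ from $\operatorname{pr}\beta$ to $z'$ of size $<10\varepsilon$. Add the linear homotopies from $f'\alpha$ to $\operatorname{pr}\beta$ and from $z'$ to $z$. All three are stationary on $A$. ∎

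## 5. From equivalences to almost soft maps

**Proposition 5.1.** *For every $\zeta>0$ there is a $(d,\zeta)$-soft map $F:X\to Y$ with $F|C=f|C$ and $\rho(F,f)<29\varepsilon$.*

*Proof.* Put $\delta_3=\zeta/3$. Choose $\delta_2$, and then $\delta=\delta_1<\varepsilon/3$, such that $7\delta_i$ is a modulus for $\delta_{i+1}$ for $i=1,2$.

**Step 1: a resolution of a neighbourhood of $Y$.**

By Lemma 2.1, $Y$ has an open neighbourhood $U^+$ with the following property. Every map of a test space into $U^+$ is within $\delta$ of a map into $Y$ that agrees with it wherever its value is in $Y$.

Apply Lemma 2.1 to the boxes in $U^+$ of norm diameter $<\delta$, and let $U\subset U^+$ be the union of the resulting family. Take a resolution $R\to U\times\ell$. Its first coordinate $\varphi:R\to U$ is soft. By the choice of $U$, there is $\theta:R\to Y$, equal to $\varphi$ on $\varphi^{-1}(Y)$, such that each segment $[\varphi u,\theta u]$ lies in $U^+$ and has length $<\delta$.

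A lift of the closed embedding $(f',\iota):X\to U\times\ell$ is a closed embedding. So we may regard $X$ as a closed subset of $R$ with $\varphi|X=\theta|X=f'$.

Apply Lemma 4.2 to $(R,X)$, $\mathrm{id}_X$ and $\theta$. We obtain a retraction $r:R\to X$ and a continuous family of paths $G_u$ in $U$, from $f'ru$ to $\theta u$. Each has $\rho$-diameter $<12\varepsilon$, and $G_u$ is constant for $u\in X$.

Embed $R$ in the ball of radius $1/2$ in $\ell$ by a map $j_0$, and put $j=j_0-j_0r$. Then $|j|\le1$, $j^{-1}(0)=X$, and $(r,j):R\to X\times\ell$ is an embedding.

**Step 2: the telescope.**

Let $P$ be the space of pairs $(u,\gamma)$, where $u\in R$ and $\gamma:I\to U$ is a path that lies in one fibre over $B$, starts at $\varphi u$, and has $\rho$-diameter $<12\varepsilon$. It is an open subset of the product of $R$ and a Banach space, so it is an extensor. For the same reason its closed subset $P_X=\{(u,\gamma):u\in X\}$ is an extensor. Regard $R$ as the closed subset of constant paths in $P$.

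*The endpoint map $P\to U$ is soft.* Indeed, given a lifting problem, extend the paths by Dugundji's theorem, keeping the prescribed endpoints. On a neighbourhood of $A$ they lie in $U$ and satisfy the diameter bound. Replace $\gamma(s)$ by $\gamma(\max(s,\mu))$, where $\mu$ is $0$ on $A$ and $1$ off that neighbourhood. Then lift the initial points through $\varphi$.

Let $K=\{(v,\tau)\in\ell\times I:|v|+\tau\le1\}$, a cone with apex $(0,1)$. Put
$$Q=\{(x,\gamma,v,\tau)\in P_X\times K:\tau>0\}\ \cup\ \{(ru,G_u,ju,0):u\in R\}.$$
Its *left end* $\{\tau=0\}$ is a copy of $R$, and its *right end* $\{\tau=1\}$ is a copy of $P_X$. The set $Q$ is a $G_\delta$ in $P_X\times K$. It is an extensor: extend into $P_X\times K$, and then slide the $K$-coordinate towards the apex by a fraction that vanishes exactly on $A$.

Take copies $P_k,Q_k$ for $k\ge0$. Glue the left end of $Q_k$ to $R\subset P_k$, and its right end to $P_X\subset P_{k+1}$. The result $T$ is a locally finite union of closed completely metrizable subspaces, and so is a space over $B$.

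Define the *height* to be $k$ on $P_k$ and $k+\tau$ on $Q_k$. Let
$$T[k,m]=P_k\cup Q_k\cup\dots\cup P_m$$
be the part with height in $[k,m]$. By Lemma 2.3, each $T[k,m]$ is an extensor. So is $T$, by the same lemma applied to $\bigsqcup_iT[2i,2i+1]$ and $\bigsqcup_iT[2i+1,2i+2]$. Identify $X$ with $X\subset R\subset P_0$.

Define $e:T\to U^+$ by $e=\gamma(1)$ on $P_k$ and $e=\gamma(1)+\Delta$ on $Q_k$. Here $\Delta:Q\to H$ has norm $<\delta$, equals $\varphi-\theta$ on the left end, and vanishes on the right end. To obtain $\Delta$, extend $\varphi-\theta$ by Dugundji's theorem. Then cut it off within the neighbourhood of the left end on which $\tau<1$ and the segment from $\gamma(1)$ to $\gamma(1)+\Delta$ lies in $U^+$. Note that $e|X=f'$.

**Step 3: $T$ collapses onto $X$.**

Write $\gamma^s(t)=\gamma(\min(s,t))$. We concatenate four collapses, each with time $t\in I$.

1. Replace $\gamma$ by $\gamma^{1-t}$ on $P_k$, and by $\gamma^{1-\min(t,\tau)}$ on $Q_k$. These rules agree on both ends of $Q_k$. What remains is the union of the sets $\{\gamma=\gamma^{1-\tau}\}\subset Q_k$.
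2. On these sets, let $v'$ be the radial retraction of $v$ to the ball of radius $1-t$, and let $\tau'=\tau+|v|-|v'|$. Send $(x,\gamma,v,\tau)$ to $(x,\gamma^{1-\tau'},v',\tau')$. A point of the left end either stays fixed or enters $\{\tau>0\}$. Points with $v=0$, which include all overlaps of consecutive sets, stay fixed. What remains is the part with $v=0$.
3. On this part $\gamma$ is constant when $\tau=1$. It is also constant when $\tau=0$, because $j^{-1}(0)=X$. Replace $\gamma$ by $\gamma^{1-t}$. What remains is $X\times[0,\infty)$.
4. Send $(x,s)$ to $(x,\min(s,(1-t)/t))$, with $1/0=\infty$.

Each stage satisfies $c_sc_t=c_{\max(s,t)}$. The final retraction $\pi$ is $(u,\gamma)\mapsto ru$ on $P_k$ and $(x,\gamma,v,\tau)\mapsto x$ on $Q_k$. The bounds on $\gamma$, $G_u$, $\varphi-\theta$ and $\Delta$ give
$$\rho(e,f'\pi)<24\varepsilon+\delta.\tag{2}$$

**Step 4: lifting through $e$.**

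Let $(Z,A)$ be a test pair and $z:Z\to Y$ a map. Call $a:A\to T$ a *$t$-lift* if $|ea-z|<t$ on $A$. We first prove:

$(*)$ *If $k\le m\le k+2$ and $i\in\{1,2\}$, every $\delta_i$-lift $A\to T[k,m]$ extends to a $\delta_{i+1}$-lift $Z\to T[k,m+1]$.*

Extend $a$ to a $\delta_i$-lift $A'\to T[k,m]$ on a closed neighbourhood of $A$. We shall alter it off $A$, within $T[k,m+1]$ and changing $ea$ by less than $6\delta$, so that it sends $\operatorname{Fr}A'$ into $P_{m+1}\cap e^{-1}(Y)$.

This suffices. The map $ea|\operatorname{Fr}A'$ then takes values in $Y$ and is $7\delta_i$-close to $z$. It extends over $Z\setminus\operatorname{Int}A'$ within $\delta_{i+1}$ of $z$. The extension lifts, relative to $\operatorname{Fr}A'$, through the soft map $P_{m+1}\to U$.

For the alteration, denote by $L_0,\dots,L_N$ the sets
$$T[k,m],\quad Q_k\cup T[k+1,m],\quad T[k+1,m],\quad\dots,\quad P_m,\quad R\subset P_m,\quad P_{m+1}\cap e^{-1}(Y).$$
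For $k=m$ only the last three occur. Choose $\mu:A'\to[0,N]$ equal to $0$ on $A$ and to $N$ on $\operatorname{Fr}A'$. Before stage $s$, the map sends $\{\mu\ge s-1\}$ into $L_{s-1}$. We alter it on that set, keeping it on $Z_0=\{\mu=s-1\}$ and sending $Z_1=\{\mu\ge s\}$ into $L_s$. There are two kinds of stage.

- *Removing $P_p\setminus R$.* The rest of $L_{s-1}$ is attached to $P_p$ along $R$, so we work on the closed set $a^{-1}(P_p)$ and keep $a$ on $a^{-1}(R)$. On its intersection with $Z_1$, softness of $\varphi$ gives a lift of $ea$ into $R$ that agrees with $a$ on $a^{-1}(R)$. Softness of $P_p\to U$ extends this lift, together with $a$ on $Z_0\cup a^{-1}(R)$, over $a^{-1}(P_p)$. The map $ea$ is unchanged.
- *Crossing $Q_p$.* Slide the $K$-coordinate linearly towards the apex, by a fraction that is $0$ on $Z_0$ and $1$ on $Z_1$. This fixes the right end. It does not change $\gamma$, so it changes $ea$ by less than $2\delta$.

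There are at most three stages of the second kind. In the last one, a point $u$ of the left end of $Q_m$ goes to $(ru,G_u)\in P_{m+1}$, where $e$ has the value $\theta u\in Y$. This proves $(*)$.

It follows that **every $\delta$-lift $a:A\to T$ extends to a $\delta_3$-lift on $Z$.** Indeed, extend the height of $a$ to $l:Z\to[0,\infty)$. On each level $\{l=k\}$, use $(*)$ to extend $a$ to a $\delta_2$-lift into $T[k,k+1]$. On each slab $\{k\le l\le k+1\}$ the values now prescribed lie in $T[k,k+2]$. Use $(*)$ again.

**Step 5: conclusion.**

Apply Proposition 3.2 with $\delta$ and a compatible metric on $T$ dominating $|e\cdot-e\cdot|$. Call the resulting map $F_0:X\to T$. By the choice of $U^+$, there is $F:X\to Y$ with $|F-eF_0|<\delta$ and $F|C=eF_0|C=f|C$.

Since $e|X=f'$, we have $|f'\pi F_0-f'|<\delta$. With (2), this gives
$$\rho(F,f)<\delta+(24\varepsilon+\delta)+\delta+4\varepsilon<29\varepsilon .$$

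If $Fa=z|A$, then $F_0a$ is a $\delta$-lift of $z$. Extend it to a $\delta_3$-lift $b:Z\to T$. The choice of $F_0$ gives an extension $\tilde a$ of $a$ with $|eF_0\tilde a-eb|<\delta$. Thus $|F\tilde a-z|<2\delta+\delta_3\le\zeta$. ∎

## 6. Proof of the Main Theorem

Write $F^*d$ for the pseudometric $d(F\cdot,F\cdot)$.

**Lemma 6.1.** *Let $X,Y$ be Nöbeling manifolds over $B$, let $d$ be good on $Y$, and let $\zeta$ be a modulus for $\varepsilon/4$. Suppose $F:X\to Y$ is $(d,\zeta)$-soft and is a closed embedding on a closed set $C$. Then $(F|C)^{-1}$ extends to an $(F^*d,\varepsilon)$-equivalence $g:Y\to X$ with $d(Fg,\mathrm{id})<\varepsilon$. Moreover, $F$ is a $(d,\varepsilon)$-equivalence.*

*Proof.* The lifting property for $(Y,F(C))$ gives an extension $g$ with $d(Fg,\mathrm{id})<\zeta$. Let $S$ be low.

For $u:S\to Y$, (H) gives a homotopy $h$ from $u$ to $Fgu$ that stays within $\varepsilon/4$ of $u$. Then $Fgh$ stays within $\varepsilon/2$ of $u$.

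For $u:S\to X$, take such a homotopy from $Fu$ to $FgFu$. The lifting property for $(S\times I,S\times\{0,1\})$ gives a homotopy from $u$ to $gFu$ whose image under $F$ stays within $\varepsilon/2$ of $Fu$.

These homotopies prove both assertions. ∎

*Proof of the Main Theorem.* Put $X_k=Y$ for odd $k$ and $X_k=X$ for even $k$. Let $\varepsilon_k=2^{-k-1}\varepsilon$. We construct good metrics $d_k$ on $X_k$ and $(d_k,\zeta_k)$-soft maps $F_k:X_{k+1}\to X_k$, where $\zeta_k$ is a $d_k$-modulus for $\varepsilon_k/120$. The odd maps will extend $f|C$, and the even maps will extend its inverse.

Choose $d_1\ge\rho$. Proposition 5.1 gives $F_1$ with $\rho(F_1,f)<29\varepsilon$.

Given $F_k$, choose a good $d_{k+1}$ dominating $F_k^*d_k$ and, if $k\ge2$, also $d_{k-1}$. Lemma 6.1 gives an $(F_k^*d_k,\varepsilon_k/30)$-equivalence $g:X_k\to X_{k+1}$ with $d_k(F_kg,\mathrm{id})<\varepsilon_k/30$ and with the required values on the strong $Z$-set. Proposition 5.1, applied to $g$, gives $F_{k+1}$ with $d_k(F_kF_{k+1},F_kg)<29\varepsilon_k/30$. Hence
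$$d_k(F_kF_{k+1},\mathrm{id})<\varepsilon_k .$$

Comparing both maps with $F_kF_{k+1}F_{k+2}$, we get
$$d_k(F_{k+2},F_k)<\varepsilon_k+\varepsilon_{k+1}.$$
So $F_k,F_{k+2},\dots$ converges uniformly in $d_k$ to a map $h_k$ over $B$. The limit depends only on the parity of $k$, and $d_k(h_k,F_k)\le2\varepsilon_k$. Therefore
$$d_k(h_kh_{k+1},\mathrm{id})\le d_k(h_kh_{k+1},F_kh_{k+1})+d_{k+1}(h_{k+1},F_{k+1})+\varepsilon_k\le4\varepsilon_k .$$

Since $d_k\ge d_{k-2}$ and $\varepsilon_k\to0$, the maps $h_1$ and $h_2$ are mutually inverse. The homeomorphism $h=h_1$ extends $f|C$, and $\rho(h,f)<29\varepsilon+2\varepsilon_1<30\varepsilon$. ∎

## 7. Proofs of the corollaries

*Proof of Corollary B.* For existence, restrict $\nu^n_\kappa\to\ell$ over a closed copy of $B$. If $X\to B$ and $Y\to B$ are soft, there are maps over $B$ in both directions. Also, any two maps of a low space into $X$, or into $Y$, are homotopic over $B$. Apply the Main Theorem with $\rho=0$. ∎

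*Proof of Corollary C.* (1) Sufficiency follows from Lemma 6.1 and the Main Theorem. Conversely, let $h$ be a homeomorphism close to $f$ in a good metric. Given $fa=z|A$, extend $ha$ to a map close to $z$, and compose with $h^{-1}$.

(2) Let $d$ be good and $\varepsilon>0$. A partial homeomorphism close enough to the inclusion extends to a map close to the identity, by Lemma 2.2. By (H), this map is a $(d,\varepsilon)$-equivalence with inverse $\mathrm{id}$. Apply the Main Theorem. ∎

From now on $B$ is a point. Extensors are then exactly the $LC^{n-1}$ spaces, by Lemma 2.1 and the Kuratowski–Dugundji theorem. We use the following standard consequence of the nerve construction.

**(P)** *A map from a space $S$ of dimension $\le m\le n$ to an extensor $X$ is approximable by composites $S\to K\to X$. Here $K$ is a simplicial complex of dimension $\le m$, with the metric topology and at most $\kappa$ vertices.*

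(Embed $X$ in $\ell$, map the nerve of a fine cover of $S$ affinely into a neighbourhood of $X$, and apply Lemma 2.1.)

**Lemma 7.1.** *Every $Z$-set $C$ in a Nöbeling manifold $X$ over a point is strong.*

*Proof.* By (P) it suffices to approximate a map $g:K\to X$, with $\dim K\le n$, by one whose image has closure missing $C$. Suppose inductively that $\overline{g(K^{(i-1)})}$ misses $C$. Choose $\chi:X\to I$ equal to $1$ on this set and to $0$ on $C$. The closed set $L=K^{(i)}\cap\{\chi g\le1/2\}$ is the union of a discrete family of compacta, one in each open $i$-simplex.

Approximate $g$ by a closed embedding, so that the images of these compacta form a discrete family. Compose with a map $X\to X\setminus C$ so close to the identity that the family remains locally finite. The resulting map $g'$ sends $L$ onto a closed set missing $C$. If both approximations are close enough, then $\chi g'\ge1/4$ on $K^{(i)}\setminus L$. So $\overline{g'(K^{(i)})}$ misses $C$. ∎

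**Lemma 7.2.** *Open subsets of Nöbeling manifolds over a point are Nöbeling manifolds. A space covered by open Nöbeling manifolds is a Nöbeling manifold.*

*Proof.* Only strong universality needs proof. Let $O\subset X$ be open, let $\mathcal U$ be an open cover of $O$, and let $g:Z\to O$ be a map of a test space. Choose a 1-Lipschitz $\epsilon:O\to(0,1]$ such that the balls $B_X(x,\epsilon(x))$ refine $\mathcal U$. Apply Lemma 2.5 with $t=\frac12\epsilon\circ g$. The resulting $g'$ is $\mathcal U$-close to $g$. If $g'z_i$ converges in $O$, then $t(z_i)$ is bounded away from zero. So $g'$ is a closed embedding into $O$.

Now suppose $X$ is covered by open Nöbeling manifolds. Write $X=F_0\cup\dots\cup F_n$, where $F_i$ is closed and has a closed neighbourhood $N_i$ inside a disjoint union $O_i$ of open Nöbeling manifolds. Fix a complete metric on a test space $Z$. Call $g:Z\to X$ *$k$-fine over $F$* if each point of $F$ has a neighbourhood whose preimage has diameter $<1/k$. For closed $F$, this property persists under sufficiently close approximation.

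Approximate $g|g^{-1}(N_i)$ by a closed embedding into $O_i$, and extend it by Lemma 2.1 to a map close to $g$. If the extension is close enough, the preimage of some neighbourhood of $F_i$ lies in $g^{-1}(N_i)$. The extension is then $k$-fine over $F_i$.

So the maps that are $k$-fine over $X$ form an open dense set in the limitation topology, which is a Baire topology [T]. A map that is $k$-fine for every $k$ is a closed embedding. ∎

*Proof of Corollary A.* (1) In [N] and [BN], two maps are $n$-homotopic if their composites with every map from a complex of dimension $<n$ are homotopic. By (P) and (H), the same then holds for every map from a low space. So an $n$-homotopy equivalence is a $(0,\varepsilon)$-equivalence. Apply Lemma 7.1 and the Main Theorem. The converse is immediate. An $(n-1)$-connected $ANE(n)$-space is an $AE(n)$-space, so the last assertion is Corollary B for a one-point base.

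(2) By Lemma 7.2, it remains to embed an abstract Nöbeling manifold $X$ as an open subset of $\nu^n_\kappa$. For $i<n$, the space of based maps $S^i\to X$ has weight $\le\kappa$, and its homotopy classes are open by Lemma 2.2. So $X$ has at most $\kappa$ components, and its homotopy groups in dimensions $<n$ have cardinality $\le\kappa$. CW approximation gives a simplicial complex $K$ of dimension $\le n$, with at most $\kappa$ vertices, and a map $K\to X$ inducing isomorphisms on $\pi_i$ for $i<n$.

Realize $K$ in $\ell$ with its vertices at basis vectors. Let $O$ be its open $\eta$-neighbourhood, where $2\eta<1/(n+1)$. Replacing each coordinate $x_v$ by $\max(x_v-\eta,0)$ and normalizing the sum to $1$ defines a map $O\to K$. Linear homotopies show that it is a homotopy inverse of the inclusion.

Let $M\subset\nu^n_\kappa$ be the preimage of $O$. The map $M\to O$ is soft, so it induces isomorphisms on $\pi_i$ for $i<n$, and the inclusion of $K$ lifts to $M$.

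By Whitehead's theorem in the form proved in [N, Chapter 2], a map between at most $n$-dimensional $ANE(n)$-spaces that induces these isomorphisms is an $n$-homotopy equivalence. Hence $X$, $K$ and $M$ are $n$-homotopy equivalent. By Lemma 7.2 and part (1), $X$ is homeomorphic to $M$. ∎
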